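\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{remark}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bz}{\mathbf{0}}
\newcommand{\bs}{\mathbf{s}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\br}{br}
\DeclareMathOperator{\Ord}{Ord}

\title{On the braid index of positive braid $L$-space knots}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{{\em 2020 AMS Subject Classification:} 57K10 (primary), 57K14, 57K18, 20F36.\\
{\em Key words and phrases:} positive braid, $L$-space knot, braid index, bridge index, Alexander polynomial, state sum.}

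\begin{document}

\begin{abstract}
We use a state sum for the Burau representation to find the leading terms of the Alexander polynomial $\Delta$ of a closed positive braid. We show that if $\Delta(t)/(1-t)=1+\varepsilon t^n+\cdots$ with $\varepsilon>0$, then the link has braid index at most $n$. It follows that if an $L$-space knot is a closed positive braid, then its braid index and its bridge index both equal the third exponent of its Alexander polynomial. This proves a conjecture of Krishna and Morton for all such knots. They had proved it for positive braids that contain a full twist.
\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the first terms of the Alexander polynomial of a closed positive braid, and what they reveal about its braid index. We analyze these terms with a state sum, to a depth that is not bounded in advance, and apply the outcome to $L$-space knots.

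Write $b(K)$ for the braid index and $\br(K)$ for the bridge index of a knot $K$, so that $\br(K)\le b(K)$. We call $K$ an \emph{$L$-space knot} if some positive Dehn surgery on it gives a rational homology sphere whose Heegaard Floer homology has minimal rank.

\begin{conj}[Krishna--Morton \cite{KM}]\label{conj}
Every $L$-space knot $K$ satisfies $b(K)=\br(K)$.
\end{conj}

Krishna and Morton proved this for $L$-space knots that are \emph{twist positive}, that is, closures of positive braids containing a full twist. Himeno \cite{Himeno} then showed that the two indices agree for every twist positive knot. In both results a minimal braid is available from the start, because a positive braid with a full twist realizes the braid index \cite{FW}. A general positive braid need not do so, and a minimal braid has to be found. Closed positive braids include all but one of the $L$-space knots in the SnapPy census \cite{BK}, and they include $L$-space knots that are not twist positive (Example \ref{ex.cable}).

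Let $L$ be the closure of a positive braid word $\beta$ on $s$ strands that uses every generator. Normalize its Alexander polynomial $\Delta_L(t)$ to be a polynomial with constant term $1$, and put
\[
F_L(t)=\frac{\Delta_L(t)}{1-t}\in\Z[[t]].
\]
A \emph{cut} is a simple closed curve that runs once around the closed braid diagram without turning back. Its \emph{degree} is half the number of points in which it meets the diagram. We try to push a cut off the diagram, to the left or to the right, without ever raising its degree. The cut is \emph{axial} if both attempts succeed and \emph{essential} if both fail. Let $\omega$ and $\kappa$ be the least degrees of an axial and of an essential cut, with $\kappa=\infty$ if no cut is essential. Section \ref{sec:defn} makes these notions precise. All our results rest on the next theorem.

\begin{thm}\label{thm.main}
For $\beta$ and $L$ as above:
\begin{enumerate}[(1)]
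\item $b(L)\le\omega\le s$,
\item if $\omega\le\kappa$, then $F_L\equiv 1 \pmod{t^{\omega}}$,
\item if $\kappa<\omega$, then $F_L\equiv 1-Nt^{\kappa} \pmod{t^{\kappa+1}}$.
\end{enumerate}
Here $N\ge1$ counts the essential cuts of degree $\kappa$, up to moves that preserve the degree.
\end{thm}

If the first coefficient of $F_L$ after the constant term that is non-zero is positive, then case (3) is excluded. Cases (1) and (2) then give a statement in which the word $\beta$ no longer appears.

\begin{cor}\label{cor.index}
Let $L$ be a non-split closed positive braid. If
\[
F_L=1+\varepsilon t^n+\textup{higher degree terms}, \qquad \varepsilon>0,
\]
then $b(L)\le n$.
\end{cor}

Together with a lower bound of Juh\'asz, Miller and Zemke \cite{JMZ}, this settles Conjecture \ref{conj} for closed positive braids.

\begin{thm}\label{thm.lspacei}
Let $K$ be a non-trivial $L$-space knot that is the closure of a positive braid, and write $\Delta_K(t)=1-t+t^n-\cdots$. Then $b(K)=\br(K)=n$.
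\end{thm}

We also show that such a knot has the least bridge index and the least braid index in its smooth concordance class. We do not prove Conjecture \ref{conj} for arbitrary $L$-space knots.

The strategy is that of Harper and Kalfagianni \cite{HK}. They write the $\mathfrak{sl}_3$ polynomial of a positive diagram as a sum over states and control how an elementary move changes the degree of a state. They then collect the states of extreme degree into groups whose signed sums collapse. For a positive braid knot with $p$ prime factors they obtain the third coefficient $p+1$, by counting which neighboring columns of crossings are mixed. Further coefficients, for special families, are found in \cite{HOSW}. We carry out the same steps for a different state sum and in all degrees. A pair of columns that is not mixed corresponds to an essential cut of degree one (Remark \ref{rem.one}).

Several other ingredients have precedents. Traces of Burau matrices count periodic orbits by linking number \cite{Fried}, and they have a model by walks on the diagram \cite{LTW}. Moving an extra strand through a positive braid so that its number of crossings never rises is the basis of the Morse theory of Ghrist, van den Berg and Vandervorst \cite{GVV}. Lemma \ref{lem.closure} is an uncrossing argument of the kind used for path-width \cite{BRST}, and essential cuts resemble the thin levels of thin position \cite{Gabai}. Our proofs do not depend on results from these papers or from \cite{HK}.

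Here is the plan of the paper.

Section \ref{sec:defn} fixes conventions, introduces states and cuts, and describes how moves change the degree.

Section \ref{sec:trace} computes the low degree part of the trace of the Burau matrix.

Section \ref{sec:lead} treats the powers of this matrix and proves parts (2) and (3) of Theorem \ref{thm.main}.

Section \ref{sec:axial} shows that an axial cut gives a braid axis, which completes the proof of Theorem \ref{thm.main}.

Section \ref{sec:lspace} contains the results on $L$-space knots, including Theorem \ref{thm.lspacei}.

Section \ref{sec:braids} derives an obstruction to braid positivity for cables and ends with examples.

\section{The Alexander polynomial of a closed positive braid}\label{sec:defn}

\subsection{Conventions}
Throughout, $\beta=\sigma_{i_1}\cdots\sigma_{i_c}$ is a word on $s\ge2$ strands in which every generator occurs, and $c\ge3$. Every non-split closed positive braid $L$ is the closure of such a word, since we may stabilize. The crossings are indexed by $\tau\in\Z/c$.

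The strands point upwards and occupy positions $1,\dots,s$ from left to right. The over-strand of $\sigma_i$ runs from position $i$ to position $i+1$. For $0\le a\le s$, \emph{gap $a$} is the space with exactly $a$ strands on its left. Thus crossing $\tau$ lies in gap $i_\tau$.

Let $x^2=t$. For $1\le i\le s-1$, let $T_i$ be the operator on vectors $y=(y_0,\dots,y_s)$ over $\Z[x]$ given by
\begin{equation}\label{eq.T}
(T_iy)_i=x(y_{i-1}+y_{i+1})-x^2y_i,\qquad (T_iy)_m=y_m\quad (m\ne i).
\end{equation}
Put $M=T_{i_c}\cdots T_{i_1}$. This operator preserves the submodule $y_0=y_s=0$ and acts as the identity on the quotient. If $B$ denotes its restriction to the submodule, then $\tr M=2+\tr B$.

After the substitution $y_a\mapsto x^ay_a$, the non-trivial row of $T_i$ becomes $(t,-t,1)$. So $B$ is conjugate to the reduced Burau matrix of $\beta$ read backwards, and reversing the word does not change $\Delta_L$. By Burau's formula \cite[Theorem 3.11]{Birman}, $\det(I-B)$ equals $(1+t+\dots+t^{s-1})\Delta_L(t)$ up to a unit. We take this as an equality, so that
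\begin{equation}\label{eq.burau}
F_L(t)=\frac{\det(I-B)}{1-t^s}.
\end{equation}
Theorem \ref{thm.lead} will show that the constant term is then $1$, as in the introduction.

\subsection{Computation of the trace by states}

\begin{defn}
A \emph{state} is a sequence of gaps $\gamma=(\gamma_\tau)_{\tau\in\Z/c}$ in which each step is of one of the following kinds:
\begin{enumerate}[(a)]
\item $\gamma_{\tau+1}=\gamma_\tau\ne i_\tau$, of weight $1$,
\item $\gamma_\tau=i_\tau\pm1$ and $\gamma_{\tau+1}=i_\tau$, of weight $x$,
\item $\gamma_{\tau+1}=\gamma_\tau=i_\tau$, of weight $-x^2$.
\end{enumerate}
The \emph{weight} $Y(\gamma)$ is the product of the weights of the steps.
\end{defn}

The number of steps of kind (b) is even, because the sequence is cyclic. Hence $Y(\gamma)=\pm t^{d(\gamma)}$ for an integer $d(\gamma)\ge0$, the \emph{degree} of $\gamma$. The weights of the steps are the matrix entries in \eqref{eq.T}, so
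\begin{equation}\label{eq.states}
2+\tr B=\tr M=\sum_\gamma Y(\gamma).
\end{equation}

\subsection{Cuts and their degrees}

\begin{defn}
A \emph{cut} is a sequence of gaps $u=(u_\tau)_{\tau\in\Z/c}$ with $u_\tau\ne i_\tau$ for all $\tau$. Its \emph{degree} is the integer
\[
E(u)=\frac12\sum_\tau|u_\tau-u_{\tau+1}|.
\]
\end{defn}

Draw the closure of $\beta$ as a diagram $D$ in an annulus in $S^2$. A cut $u$ determines a simple closed curve $C(u)$. It passes crossing $\tau$ in gap $u_\tau$, and moves straight across to gap $u_{\tau+1}$ before the next crossing. It meets $D$ in $2E(u)$ points.

We order cuts, and sequences of gaps in general, entry by entry. The least and greatest cuts are the constant sequences $\bz$ and $\bs$. Since every generator occurs, they are the only cuts of degree zero.

Two cuts $u'<u$ are \emph{consecutive} if no cut lies strictly between them. They then differ in a single entry $\tau$, and either $u_\tau=u'_\tau+1$ or $(u'_\tau,u_\tau)=(i_\tau-1,i_\tau+1)$. Passing from $u$ to $u'$ is a \emph{left move} if $E(u')\le E(u)$. Passing from $u'$ to $u$ is a \emph{right move} if $E(u)\le E(u')$.

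The reflection that replaces $\sigma_i$ by $\sigma_{s-i}$ and gap $a$ by gap $s-a$ preserves states, weights, cuts and degrees, and exchanges left and right. So each statement below has a mirror version, which we use freely.

\begin{lem}\label{lem.local}
Let $u'<u$ be consecutive cuts that differ at $\tau$. Put $a=u_{\tau-1}$, $b=u_{\tau+1}$ and $p=u'_\tau$. Then passing from $u$ to $u'$ is a left move if and only if
\begin{equation}\label{eq.move}
a\le p,\qquad\text{or}\qquad b\le p,\qquad\text{or}\qquad a=b=i_\tau=p+1.
\end{equation}
\end{lem}

\begin{proof}
We have $2E(u')-2E(u)=\delta(a)+\delta(b)$, where $\delta(m)=|m-p|-|m-u_\tau|$. If $u_\tau=p+1$, then $i_\tau\neq p+1$, and $\delta(m)$ is $-1$ for $m\le p$ and $1$ otherwise. If $u_\tau=p+2$, then $i_\tau=p+1$, and $\delta(m)$ is $-2$, $0$ or $2$ according as $m\le p$, $m=p+1$ or $m>p+1$. In both cases $\delta(a)+\delta(b)\le0$ is equivalent to \eqref{eq.move}.
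\end{proof}

A cut is \emph{left closed} if it admits no left move, and \emph{right closed} if it admits no right move. The cuts $\bz$ and $\bs$ are both left closed and right closed.

\begin{lem}\label{lem.closure}
Among the left closed cuts $v\le u$ there is a greatest one, $\ell(u)$, and every maximal sequence of left moves starting at $u$ ends at $\ell(u)$. Likewise, every maximal sequence of right moves starting at $u$ ends at the least right closed cut $r(u)\ge u$. The maps $\ell$ and $r$ preserve the order.
\end{lem}

\begin{proof}
Let $v\le u$ be left closed, and let $u'$ come from $u$ by a left move at $\tau$. Suppose that $v\not\le u'$, so that $v_\tau=u_\tau$. Condition \eqref{eq.move} remains true when $a$ and $b$ are decreased. Hence $v$ admits a left move at $\tau$, a contradiction. So $v\le u'$. Repeating this, we see that a maximal sequence of left moves ends at a left closed cut lying above every such $v$. The remaining claims follow.
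\end{proof}

\begin{defn}\label{def.types}
A cut $u$ is \emph{left trivial} if $\ell(u)=\bz$ and \emph{right trivial} if $r(u)=\bs$. It is \emph{axial} if it is both, and \emph{essential} if it is neither. The least degree of an axial cut is $\omega$, and the least degree of an essential cut is $\kappa\le\infty$. An integer $k\ge0$ is \emph{low} for $\beta$ if $k\le\kappa$ and $k<\omega$.
\end{defn}

By Lemma \ref{lem.closure}, a cut below a left trivial cut is left trivial, and a cut above a right trivial cut is right trivial.

\begin{lem}\label{lem.bounds}
We have $\kappa\ge1$ and $1\le\omega\le s$.
\end{lem}

\begin{proof}
The cuts $\bz$ and $\bs$ are neither axial nor essential, which gives the lower bounds. Now take a cut with one entry equal to $s$ and all others equal to $0$. Its degree is $s$. By Lemma \ref{lem.local}, left moves lower the exceptional entry to $0$. By the mirror version, right moves raise to $s$ any entry that has a neighbor equal to $s$. So this cut is axial.
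\end{proof}

Let $X_k$ be the graph whose vertices are the cuts of degree at most $k$, two cuts being adjacent if they differ in one entry. The degree is a convex function of each entry. Hence adjacent cuts are joined in $X_k$ by a path in which each step is between consecutive cuts. Note that $u$, $\ell(u)$ and $r(u)$ lie in the same component of $X_k$ whenever $E(u)\le k$.

\begin{prop}\label{prop.comp}
Let $k$ be low.
\begin{enumerate}[(1)]
\item In each component of $X_k$, either all cuts are left trivial, or all are right trivial, or all are essential. These three cases are mutually exclusive.
\item If a component $\mathcal C$ is essential, then $k=\kappa$. It contains a right closed cut $w$ such that, with $v=\ell(w)$,
\[
\mathcal C=\{u : v\le u\le w,\ E(u)\le k\}.
\]
\end{enumerate}
\end{prop}

\begin{proof}
Since $k<\omega$, each cut in $X_k$ has exactly one of the three types. Let $u'<u$ be consecutive cuts in $X_k$. By symmetry we may assume $E(u')\le E(u)$, so that $\ell(u)=\ell(u')$. If $u'$ is left trivial, then so is $u$. If $u'$ is right trivial, then so is $u$, because $u>u'$. If $u'$ is essential, then
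\[
\kappa\le E(u')\le E(u)\le k\le\kappa.
\]
So passing from $u'$ to $u$ is a right move, $r(u)=r(u')$, and $u$ is essential. This proves (1).

The last case also shows that $\ell$ and $r$ are constant on an essential component $\mathcal C$, and that $k=\kappa$. Call their values $v$ and $w$. Both lie in $\mathcal C$, so $v=\ell(w)$, and every $u\in\mathcal C$ satisfies $v\le u\le w$. Conversely, if $v\le u\le w$ then $v=\ell(v)\le\ell(u)\le\ell(w)=v$. If moreover $E(u)\le k$, then $u$ lies in the component of $v$.
\end{proof}

Finally we attach cuts to states. A state $\gamma$ fails to be a cut exactly at its steps of kind (c). Let $\gamma^+$ be the cut obtained by replacing each entry $\gamma_\tau=i_\tau$ with $i_\tau+1$, and define $\gamma^-$ by using $i_\tau-1$ instead. For cuts $v$ and $w$,
\begin{equation}\label{eq.between}
v\le\gamma\iff v\le\gamma^-,\qquad\qquad \gamma\le w\iff\gamma^+\le w.
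\end{equation}

\begin{lem}\label{lem.statecut}
If $d(\gamma)\le k$, then $\gamma^-$ and $\gamma^+$ lie in one component of $X_k$.
\end{lem}

\begin{proof}
Let $u$ be a cut obtained by replacing each entry $\gamma_\tau=i_\tau$ with either of $i_\tau\pm1$. Then $|\gamma_\tau-u_\tau|+|u_\tau-\gamma_{\tau+1}|$ is $0$, $1$ or $2$ for a step of kind (a), (b) or (c) respectively. By the triangle inequality, $E(u)\le d(\gamma)$. Now pass from $\gamma^-$ to $\gamma^+$ one entry at a time.
\end{proof}

\section{The leading term of the Burau trace}\label{sec:trace}

For low $k$, let $N_k$ be the number of essential components of $X_k$. Thus $N_k=0$ if $k<\kappa$, and $N_k\ge1$ if $k=\kappa$. The goal of this section is the following formula.

\begin{thm}\label{thm.trace}
If $k$ is low for $\beta$, then $\tr B\equiv N_k\,t^k\pmod{t^{k+1}}$.
\end{thm}

\subsection{Sums over intervals}
All the cancellation that we need comes from one identity.

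\begin{prop}\label{prop.interval}
Let $w$ be a right closed cut and let $v=\ell(w)$. Then
\[
\sum_{v\le\gamma\le w}Y(\gamma)=t^{E(v)}.
\]
\end{prop}

\begin{proof}
For gaps $g\le h$ define an operator $Q_{g,h}$ by
\[
(Q_{g,h}\,y)_m=\begin{cases}
x^{g-m}y_g & \text{if } m<g,\\
y_m & \text{if } g\le m\le h,\\
x^{m-h}y_h & \text{if } m>h.
\end{cases}
\]
For a cut $u\ge v$ put $Q_\tau=Q_{v_\tau,u_\tau}$ and
\[
Z(u)=\tr\big(Q_cT_{i_c}\cdots Q_1T_{i_1}\big).
\]
Neither $v_\tau$ nor $u_\tau$ equals $i_\tau$. Therefore
\begin{equation}\label{eq.reads}
Q_\tau T_{i_\tau}y\ \text{ depends only on the entries } y_m \text{ with } v_\tau\le m\le u_\tau.
\end{equation}
The proposition follows from the three steps below, since $v$ is reached from $w$ by left moves.

\smallskip
\noindent\textbf{Step 1.} \emph{We have $Z(v)=t^{E(v)}$.}

For $u=v$, the operator $Q_\tau T_{i_\tau}$ sends $y$ to $y_{v_\tau}$ times the vector $(x^{|m-v_\tau|})_m$. The trace of the product of these rank one operators is $\prod_\tau x^{|v_{\tau+1}-v_\tau|}=t^{E(v)}$.

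\smallskip
\noindent\textbf{Step 2.} \emph{If $u'\ge v$ comes from $u$ by a left move, then $Z(u')=Z(u)$.}

Let the move be at $\tau$. Take $a,b,p$ as in Lemma \ref{lem.local}, and put $i=i_\tau$ and $Q'_\tau=Q_{v_\tau,p}$. Since $c\ge3$ and the trace is cyclic, it is enough to show that
\[
Q_{\tau+1}T_{i_{\tau+1}}\,(Q_\tau-Q'_\tau)\,T_i\,Q_{\tau-1}=0.
\]
Let $y$ be in the image of $Q_{\tau-1}$, so that $y_{m+1}=xy_m$ for all $m\ge a$. Put $y'=T_iy$ and $e=(Q_\tau-Q'_\tau)y'$. By \eqref{eq.reads} it suffices to show that $e_m=0$ for $m\le b$. Clearly $e_m=0$ for $m\le p$. We go through the three cases of \eqref{eq.move}.

If $b\le p$, there is nothing left to prove.

Suppose that $a\le p$. If $u_\tau=p+1$, then $T_i$ does not change the entries $p$ and $p+1$. If $u_\tau=p+2$, then $i=p+1$ and
\[
y'_i=x(y_p+x^2y_p)-x^3y_p=xy_p=y_i.
\]
In either case $y'_m=x^{m-p}y'_p$ for $p\le m\le u_\tau$, and so $e=0$.

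Suppose that $a=b=i=p+1$. Then $y_{i+1}=xy_i$, so $y'_i=xy_{i-1}=xy'_p$. Hence $e_i=0$, as required.

\smallskip
\noindent\textbf{Step 3.} \emph{We have $Z(w)=\sum_{v\le\gamma\le w}Y(\gamma)$.}

Take $u=w$, and let $\Pi_\tau$ be the operator that keeps the entries $y_m$ with $v_\tau\le m\le w_\tau$ and sets the others to zero. We claim that
\begin{equation}\label{eq.proj}
\Pi_{\tau+1}Q_\tau T_{i_\tau}=\Pi_{\tau+1}T_{i_\tau}\Pi_\tau .
\end{equation}
We compare row $m$ of the two sides, for $v_{\tau+1}\le m\le w_{\tau+1}$. If $v_\tau\le m\le w_\tau$, both rows send $y$ to $(T_{i_\tau}y)_m$.

Suppose that $m>w_\tau$. Then $w_{\tau+1}>w_\tau$. As $w$ admits no right move at $\tau$, the mirror version of Lemma \ref{lem.local} forces $w_{\tau+1}=i_\tau=w_\tau+1$. So $m=i_\tau$, and both rows send $y$ to $xy_{m-1}$. The case $m<v_\tau$ is the mirror version, because $v$ is left closed. This proves \eqref{eq.proj}.

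By \eqref{eq.reads}, we may insert $\Pi_\tau$ to the right of each factor $Q_\tau T_{i_\tau}$ in the definition of $Z(w)$. Then \eqref{eq.proj} and the cyclicity of the trace give
\[
Z(w)=\tr\big(T_{i_c}\Pi_c\cdots T_{i_1}\Pi_1\big).
\]
This is the sum of the weights of the states with $v_\tau\le\gamma_\tau\le w_\tau$ for all $\tau$.
\end{proof}

\begin{lem}\label{lem.trivialsum}
The states $\gamma$ for which $r(\gamma^+)$ is left trivial have total weight $1$. So do the states for which $\ell(\gamma^-)$ is right trivial.
\end{lem}

\begin{proof}
Let $\mathcal P$ be the set of cuts that are right closed and left trivial. For $w\in\mathcal P$, let $f(w)$ be the total weight of the states with $r(\gamma^+)=w$.

Fix $w\in\mathcal P$. By \eqref{eq.between} and Lemma \ref{lem.closure}, we have $\gamma\le w$ if and only if $r(\gamma^+)\le w$, and in that case $r(\gamma^+)\in\mathcal P$. Proposition \ref{prop.interval}, with $v=\bz$, therefore gives
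\[
\sum_{w'\in\mathcal P,\ w'\le w}f(w')=1.
\]
The least element of $\mathcal P$ is $\bz$. By induction on $w$, we get $f(\bz)=1$ and $f(w)=0$ for $w\ne\bz$. This proves the first claim, and the second is its mirror version.
\end{proof}

\subsection{Proof of Theorem \ref{thm.trace}}

\begin{proof}
We work modulo $t^{k+1}$, so only states of degree at most $k$ matter. For such a state $\gamma$, the cuts $\gamma^-$, $\gamma^+$, $\ell(\gamma^-)$ and $r(\gamma^+)$ lie in one component $\mathcal C(\gamma)$ of $X_k$, by Lemma \ref{lem.statecut}. We sort the states by the type of this component, using Proposition \ref{prop.comp}.

The component $\mathcal C(\gamma)$ is left trivial exactly when $r(\gamma^+)$ is. By Lemma \ref{lem.trivialsum}, these states contribute $1$. In the same way, the states with $\mathcal C(\gamma)$ right trivial contribute $1$.

Let $\mathcal C$ be an essential component, with $v$ and $w$ as in Proposition \ref{prop.comp}(2). By \eqref{eq.between}, a state of degree at most $k$ has $\mathcal C(\gamma)=\mathcal C$ if and only if $v\le\gamma\le w$. By Proposition \ref{prop.interval}, these states contribute $t^{E(v)}=t^k$.

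Thus the sum in \eqref{eq.states} is congruent to $2+N_kt^k$.
\end{proof}

\section{The leading terms of the Alexander polynomial}\label{sec:lead}

We now pass from the trace of $B$ to the determinant in \eqref{eq.burau}.

\begin{thm}\label{thm.lead}
If $k$ is low for $\beta$, then $F_L\equiv 1-N_k\,t^k\pmod{t^{k+1}}$.
\end{thm}

Let us first record why this gives parts (2) and (3) of Theorem \ref{thm.main}. If $\omega\le\kappa$, take $k=\omega-1$, for which $N_k=0$. If $\kappa<\omega$, take $k=\kappa$ and $N=N_\kappa$.

\subsection{Cuts for powers of the braid}
Everything proved so far applies to the word $\beta^j$, whose matrix is $B^j$. We regard a cut for $\beta^j$ as a sequence indexed by $\Z$ with period $jc$. In this section $X_k$ and $\kappa$ always refer to $\beta$ itself.

Let $u$ be a cut for $\beta^j$ and let $\theta\in\Z$. The \emph{window} $u[\theta]$ is the cut for $\beta$ that agrees with $u$ at the indices $\theta,\dots,\theta+c-1$.

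\begin{lem}\label{lem.window}
If $u$ is a cut for $\beta^j$ with $E(u)\le k$, then all its windows lie in one component of $X_k$.
\end{lem}

\begin{proof}
We have
\[
2E(u[\theta])=\sum_{\tau=\theta}^{\theta+c-2}|u_\tau-u_{\tau+1}|+|u_{\theta+c-1}-u_{\theta+jc}|\le 2E(u),
\]
by the triangle inequality applied to the last term. The windows $u[\theta]$ and $u[\theta+1]$ differ in at most one entry.
\end{proof}

\begin{lem}\label{lem.sort}
Let $u$ be a cut for $\beta^j$ with $E(u)\le k$. There are cuts $u^1\le\dots\le u^j$ for $\beta$, all in one component of $X_k$, such that
\[
u^1\le u\le u^j\qquad\text{and}\qquad E(u^1)+\dots+E(u^j)\le k.
\]
\end{lem}

\begin{proof}
Extend $u$ to a function on $\R$ by linear interpolation. For $\theta\in\R$, let $g_1(\theta)\le\dots\le g_j(\theta)$ be the numbers $u(\theta+hc)$, $h\in\Z/j$, in increasing order. The functions $g_m$ are continuous, piecewise linear and of period $c$. Away from a discrete set, their derivatives are a permutation of the derivatives of the functions $u(\theta+hc)$. So their total variations over one period add up to $2E(u)$.

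Let $u^m$ be the restriction of $g_m$ to $\Z$. This is a cut for $\beta$, and the displayed inequalities hold. It remains to join $u^m$ to $u^{m+1}$ in $X_k$, for $1\le m<j$.

We claim that $g_m(\theta_0)=g_{m+1}(\theta_0)$ for some $\theta_0\in\R$. If not, the set
\[
\{h\in\Z/j : u(\theta+hc)\le g_m(\theta)\}
\]
has exactly $m$ elements and, by continuity, does not depend on $\theta$. Replacing $\theta$ by $\theta+c$ shows that it is invariant under $h\mapsto h+1$. This is impossible, because $0<m<j$.

Consider the function of period $2c$ that equals $g_m$ on $[\theta_0,\theta_0+c]$ and $g_{m+1}$ on $[\theta_0+c,\theta_0+2c]$. It is continuous, and its total variation over one period is at most $2k$. Its restriction to $\Z$ is a cut for $\beta^2$ of degree at most $k$, which has both $u^m$ and $u^{m+1}$ among its windows. Now apply Lemma \ref{lem.window}.
\end{proof}

\begin{prop}\label{prop.powers}
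If $k$ is low for $\beta$ and $j\ge2$, then $\tr B^j\equiv0\pmod{t^{k+1}}$.
\end{prop}

\begin{proof}
By Theorem \ref{thm.trace} applied to $\beta^j$, it suffices to show that a cut $u$ for $\beta^j$ with $E(u)\le k$ is neither axial nor essential.

Suppose that $u$ is axial. Then $\bz$ is joined to $\bs$ by a sequence of cuts for $\beta^j$ of degree at most $k$, each differing from the next in one entry. Their windows at $\theta=0$ join $\bz$ to $\bs$ in $X_k$. This contradicts Proposition \ref{prop.comp}(1).

Next take $u^1,\dots,u^j$ as in Lemma \ref{lem.sort}. Their common component is not essential, since otherwise $k\ge j\kappa>\kappa$. By symmetry we may assume that it is left trivial, so that left moves take $u^j$ to $\bz$.

Regard $u^j$ as a cut for $\beta^j$. Each of these moves can be made in the $j$ periods one after another, because condition \eqref{eq.move} involves only the neighboring entries. Hence $u^j$ is left trivial for $\beta^j$. As $u\le u^j$, the cut $u$ is left trivial too, and so it is not essential.
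\end{proof}

\subsection{Proof of Theorem \ref{thm.lead}}

\begin{proof}
In $\mathbb{Q}[t][[\lambda]]$ we have the identity
\[
\det(I-\lambda B)=\exp\Big(-\sum_{j\ge1}\frac{\lambda^j}{j}\tr B^j\Big).
\]
By Theorem \ref{thm.trace} and Proposition \ref{prop.powers}, the right side is congruent to $\exp(-\lambda N_kt^k)$ modulo $t^{k+1}$. Either $N_k=0$ or $k=\kappa\ge1$. Therefore
\[
\det(I-\lambda B)\equiv1-\lambda N_kt^k\pmod{t^{k+1}}.
\]
Both sides are polynomials in $\lambda$, so we may set $\lambda=1$. Finally $k<\omega\le s$ by Lemma \ref{lem.bounds}, so the denominator in \eqref{eq.burau} is congruent to $1$.
\end{proof}

\section{Axial cuts and braid axes}\label{sec:axial}

The following theorem, together with Lemma \ref{lem.bounds}, gives part (1) of Theorem \ref{thm.main}.

\begin{thm}\label{thm.axis}
If $\beta$ has an axial cut of degree $k$, then $L$ is the closure of a braid on $k$ strands.
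\end{thm}

An \emph{ascending circuit} is a closed path in $D$ that follows the orientation and may switch, at any crossing, from the under-strand to the over-strand. So it passes a crossing $\sigma_i$ from position $i$ to $i+1$, from $i+1$ to $i$, or from $i+1$ to $i+1$, but never from $i$ to $i$. A \emph{descending circuit} may instead switch from the over-strand to the under-strand. It never passes $\sigma_i$ from position $i+1$ to $i+1$, so this is the mirror notion.

\begin{lem}\label{lem.circuit}
If $u$ is left trivial, then no ascending circuit lies entirely to the left of $C(u)$. If $u$ is right trivial, then no descending circuit lies entirely to the right of $C(u)$.
\end{lem}

\begin{proof}
No part of $D$ lies to the left of $C(\bz)$. So it is enough to show that an ascending circuit to the left of $C(u)$ is also to the left of $C(u')$, when $u'$ comes from $u$ by a left move. Take $\tau,a,b,p$ as in Lemma \ref{lem.local}.

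Suppose that the circuit is not to the left of $C(u')$. Then at some moment it enters the level of crossing $\tau$ in a position $m$ and leaves it in a position $m'$, with $p<\max(m,m')\le u_\tau$. It is to the left of $C(u)$ at the levels $\tau-1$ and $\tau+1$, so $m\le a$ and $m'\le b$.

If $u_\tau=p+1$, then $i_\tau\ne p+1$ and position $p+1$ is not involved in the crossing. Hence $m=m'=p+1$. If $u_\tau=p+2$, then the circuit passes through the crossing, so $m$ and $m'$ are at least $i_\tau=p+1$ and are not both equal to $i_\tau$. In both cases \eqref{eq.move} fails, a contradiction. The second claim is the mirror version.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.axis}]
Let $u$ be axial of degree $k$. Remove from $S^2$ a point of $C(u)$ that is not on $D$. Choose coordinates $(\xi,\eta)$ on the resulting plane so that $C(u)$ is the $\eta$-axis, its left side is $\xi<0$, and $D$ meets the strip $|\xi|\le1$ in $2k$ segments parallel to the $\xi$-axis. We will lift $D$ to $\R^3$ by choosing a height $\zeta$.

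A closed component of $L$ is both an ascending and a descending circuit. By Lemma \ref{lem.circuit}, the part of $D$ in $\xi\le-1$ therefore consists of $k$ arcs. Form a directed graph whose vertices are the under-passages and over-passages of these arcs at crossings. Draw an edge from each passage to the next one along its arc, and from each under-passage to the over-passage at the same crossing. A directed cycle would give an ascending circuit, so there is none.

We may thus give the vertices heights in $(-1,1)$ that increase along every edge. Extend these to a height $\zeta$ that rises from $-1$ to $1$, with positive derivative, along each of the $k$ arcs. Each over-passage is then higher than the corresponding under-passage. In the same way, as there is no descending circuit on the right, we lift the $k$ arcs in $\xi\ge1$ so that $\zeta$ falls from $1$ to $-1$ with negative derivative.

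Place the segments that run from left to right at height $1$, and the others at height $-1$. The result is a piecewise smooth link with diagram $D$, so it is $L$.

For small $\delta>0$, replace $\xi$ by $-1+\delta(\xi+1)$ on the half-space $\xi\le-1$, and by $1+\delta(\xi-1)$ on the half-space $\xi\ge1$. This is an isotopy. Afterwards $\xi\zeta'-\zeta\xi'<0$ along all the arcs, provided $\delta$ is small enough, and the same inequality holds on the segments. So $L$ winds monotonically around the $\eta$-axis. It meets the half-plane $\{\xi=0,\ \zeta>0\}$ in $k$ points, and is therefore a closed $k$-braid.
\end{proof}

This completes the proof of Theorem \ref{thm.main}, and with it that of Corollary \ref{cor.index}.

\section{$L$-space knots}\label{sec:lspace}

We prove a stronger form of Theorem \ref{thm.lspacei}. It uses the following published facts. For a knot $J$, let $\Ord(J)$ be the least $m\ge 0$ such that $U^m$ annihilates the torsion submodule of the knot Floer homology $\mathit{HFK}^-(J)$.

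\begin{enumerate}[(i)]
\item If $K$ is a non-trivial $L$-space knot, then $\Delta_K=\sum_{m=0}^{2h}(-1)^mt^{e_m}$, where $h\ge1$ and $0=e_0<e_1<\dots<e_{2h}$ \cite{OS}. Moreover $e_1=1$ \cite{HW}.
\item Every knot satisfies $\Ord(J)\le\br(J)-1$. For $K$ as in (i), $\Ord(K)$ is the largest of the differences $e_m-e_{m-1}$ \cite{JMZ}.
\item There are smooth concordance invariants $\varphi_j$, $j\ge1$, such that $\varphi_j(J)=0$ for $j>\Ord(J)$. For $K$ as in (i), $\varphi_j(K)$ is the number of odd $m$ with $e_m-e_{m-1}=j$ \cite{DHST}.
\end{enumerate}

\begin{thm}\label{thm.lspace}
Let $K$ be a non-trivial $L$-space knot that is the closure of a positive braid, and let $n=e_2$. Then:
\begin{enumerate}[(1)]
\item $b(K)=\br(K)=\Ord(K)+1=n$,
\item every knot $J$ that is smoothly concordant to $K$ has $b(J)\ge\br(J)\ge n$.
\end{enumerate}
\end{thm}

\begin{proof}
By (i), $\Delta_K=1-t+t^n-\cdots$, and so $F_K=1+t^n+\cdots$. Corollary \ref{cor.index} gives $b(K)\le n$. With (ii) we obtain
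\[
n=(e_2-e_1)+1\le\Ord(K)+1\le\br(K)\le b(K)\le n,
\]
which proves (1).

The Alexander polynomial is symmetric, so $e_{2h-1}-e_{2h-2}=e_2-e_1=n-1$. By (iii), $\varphi_{n-1}(J)=\varphi_{n-1}(K)\ne0$, and hence $\Ord(J)\ge n-1$. Now (2) follows from (ii).
\end{proof}

For torus knots, part (2) was proved in this way in \cite{JMZ}.

\begin{rem}\label{rem.sat}
Suppose that $S$ is a satellite of a non-trivial knot $K$ whose pattern is a closed $p$-braid. Then $b(S)\le p\,b(K)$, while $\br(S)\ge p\br(K)$ by Schubert's theorem \cite{Schubert}. So the equality $b=\br$ passes from $K$ to $S$. In particular, Conjecture \ref{conj} holds for all iterated cables of the knots in Theorem \ref{thm.lspace}, whether or not they are closed positive braids.
\end{rem}

\section{An obstruction to braid positivity}\label{sec:braids}

Corollary \ref{cor.index} can also be read as a test. A link with $F_L=1+\varepsilon t^n+\cdots$, $\varepsilon>0$, and braid index greater than $n$ is not a closed positive braid. We apply this to cables. For any knot $K$, define $F_K$ as before, taking $\Delta_K$ to be a polynomial with positive constant term.

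\begin{cor}\label{cor.cable}
Let $K$ be a non-trivial knot with $F_K\equiv1\pmod{t^m}$, where $m\ge1$. If its $(p,q)$-cable $S$, with $p\ge2$, is a closed positive braid, then
\[
|q|>p\cdot\min\{m,\br(K)\}.
\]
\end{cor}

\begin{proof}
The cabling formula for the Alexander polynomial gives
\[
F_S(t)=F_K(t^p)\,\frac{1-t^{p|q|}}{1-t^{|q|}}.
\]
If $|q|<pm$, then $F_S=1+t^{|q|}+\cdots$. By Corollary \ref{cor.index} and Schubert's theorem, $|q|\ge b(S)\ge p\br(K)$. So $|q|\ge p\cdot\min\{m,\br(K)\}$ in every case. Equality is impossible, since $p$ and $q$ are coprime.
\end{proof}

The case $q=\pm1$ is due to Krishna \cite{Krishna}. Obstructions of a different kind come from the HOMFLY polynomial \cite{Ito} and from the $\mathfrak{sl}_3$ polynomial \cite{HK}.

\subsection{Examples and final comments}

\begin{example}
The word $(\sigma_1\sigma_2\sigma_3)^3$ has four strands and closes to the torus knot $T(3,4)$, for which $F=1+t^3+\cdots$. Consider the cut of degree $3$ that repeats the block $(2,3,2)$ three times. Left moves change each block by
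\[
(2,3,2)\to(2,1,2)\to(2,1,1)\to(0,1,1)\to(0,0,1)\to(0,0,0),
\]
and right moves change it by
\[
(2,3,2)\to(3,3,2)\to(3,3,4)\to(4,3,4)\to(4,4,4).
\]
So the cut is axial, and Theorem \ref{thm.axis} produces a closed $3$-braid.

For $(\sigma_1^2\sigma_2^2)^2$, the cut $(2,2,1,1,2,2,1,1)$ has degree $2$ and admits no move, so it is essential. Direct computation gives $\det(I-B)=(1-t^2)(1-t^6)$, and thus $F=1-t^2+\cdots$.
\end{example}

\begin{example}\label{ex.cable}
The $(p,q)$-cable of the right-handed trefoil is an $L$-space knot when $q>p$ \cite{Hedden}. The $(2,7)$-cable is the closure of $(\sigma_2\sigma_1\sigma_3\sigma_2)^3\sigma_1$, and it has $n=4$. It is not twist positive, because the Morton--Franks--Williams bound is not sharp for it \cite{MS} and is sharp for twist positive knots \cite{FW}.

For $p<q<2p$ the cable has $n=q$, while its bridge index is $2p$. By Corollary \ref{cor.cable} it is not a closed positive braid. So the formula $b(K)=n$ of Theorem \ref{thm.lspacei} fails without the positivity hypothesis, although these knots satisfy Conjecture \ref{conj} by Remark \ref{rem.sat}.
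\end{example}

\begin{rem}\label{rem.one}
Suppose that every generator occurs at least twice in $\beta$. In the terminology of \cite{HK}, the generators $\sigma_a$ and $\sigma_{a+1}$ are \emph{separated}, rather than mixed, if the cyclic word splits into two arcs, one free of $\sigma_a$ and the other free of $\sigma_{a+1}$.

A cut of degree one takes two values $a$ and $a+1$ on two complementary arcs. It is left trivial if $a=0$ and right trivial if $a=s-1$. For the other values of $a$, such cuts exist exactly when $\sigma_a$ and $\sigma_{a+1}$ are separated. Each arc then has at least two entries, and these cuts form one component of $X_1$, which contains neither $\bz$ nor $\bs$. So $N_1$ is the number of separated pairs, and $F_L=1-N_1t+\cdots$. For a knot with $p$ prime factors, $N_1=p-1$ by Cromwell's theorem \cite{Cromwell}. This is the counterpart of the value $p+1$ found in \cite{HK}.
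\end{rem}

Our states and cuts require a closed braid diagram. We do not know whether Corollary \ref{cor.index} holds for all fibered positive links. If it does, then Conjecture \ref{conj} holds for all positive $L$-space knots.

\end{document}
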